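\documentclass[pra,twocolumn,aps,amsmath,amssymb]{revtex4-1}
\newcommand{\PS}{P_{\cal S}}
\newcommand{\PT}{P_{\cal T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Grover search for any number of phase inversion states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the generalized Grover problem, the Grover operator inverts the sign of $N$ source states and the Oracle that of $M$ target states in a space of dimension $D$. The search then splits into oscillations of different frequencies. The solution of Byrnes, Forster, and Tessler assumes $N\le M$ and has a numerically estimated cost $\sqrt{D/M^\alpha}$ with $\alpha\approx0.9$. We show that the frequencies can be averaged coherently by addressing $K$ source registers in superposition, with one Oracle call per iteration. For $K=N$ the Slater determinant of the source states, which does not depend on the targets, oscillates at a single frequency. For Hadamard source states this reproduces the optimal success probability of standard Grover search exactly, for all $N$ and $M$ and every choice of sources and targets. For smaller $K$ and any pair of subspaces, the algorithm attains the optimal black-box success probability, exactly until the first overshoot and within a factor of four afterwards. For random Hadamard sources, and algorithms that act by the two reflections and swaps on $K$ independently refilled registers, the optimal cost is $\Theta(\sqrt{(D/M)(1+N/KM)})$. In particular $\alpha=1$.
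\end{abstract}

\maketitle

Grover's algorithm \cite{grover96} finds one of $M$ marked items among $D$ with about $\frac{\pi}{4}\sqrt{D/M}$ Oracle calls \cite{bbht}, where a classical search needs of order $D/M$. No quantum algorithm does better, even in the constant \cite{zalka,dh}. In the form of amplitude amplification \cite{bhmt} it underlies a large share of the known quadratic speedups. These speedups rely on a reflection about the initial state, which is normally built by running the state preparation backwards. They can disappear when that is impossible \cite{tw}.

The standard algorithm alternates an Oracle that inverts $M$ states with a Grover operator that inverts one. Byrnes, Forster, and Tessler \cite{bft} studied the case where the Grover operator inverts $N$ source states $|\psi_n\rangle$. They decomposed the dynamics into two-level systems with couplings $c_n$, and found that a clean oscillation requires an initial state that depends on the targets. For $N\le M$ they therefore turned to phase estimation, and estimated its running time as $\propto1/c_{\rm av}$, where $c_{\rm av}=\sum_nc_n/N$. A numerical fit for random Hadamard sources with $N=M$ gave $\sqrt{D/M^\alpha}$ with $\alpha\approx0.9$. The strongest general method now available is singular vector transformation \cite{gslw}, an extension of fixed-point search \cite{ylc}. It transfers all components with $c_n\ge s$ to the target space, up to error $\varepsilon$, in $O(s^{-1}\log\varepsilon^{-1})$ calls, but it cannot move those with $c_n=0$. Oblivious amplitude amplification \cite{bccks} covers the case of equal $c_n$. Partial diffusion algorithms \cite{grover02,brianski,burke} reach the optimal scaling, but use several different reflections fitted to a tensor product structure. One can also simulate the missing reflection from copies of a pure initial state, which takes of order $D/M$ copies \cite{lmr,kimmel}. We know of no earlier determination of the optimal cost with one given Grover operator of arbitrary rank.

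This question arises whenever one can test membership in a subspace, such as a code space or a window of momenta, but cannot single out a state inside it. Here we answer it by letting several source registers share each Oracle call. This removes the restriction $N\le M$, the phase estimation, and the dependence of the initial state on the targets. It gives $\alpha=1$ with the optimal constant on every instance with Hadamard sources. We then prove lower bounds which show how many registers are needed. Throughout, cost means the number of Oracle calls. Our algorithms call the Grover operator at most twice as often.

Let $\PS$ and $\PT$ be any projectors of ranks $N$ and $M$, and put $G=I-2\PS$ and $O=I-2\PT$. As in Ref.~\cite{bft}, operations may be controlled by ancillas. On the source space, the operator $X=\PS\PT\PS$ has orthonormal eigenvectors $|u_n\rangle$ with eigenvalues $c_n^2$, where $0\le c_n\le1$ and $1\le n\le N$. At most $M$ of the $c_n$ are nonzero. The vectors $\PT|u_n\rangle$ and $(I-\PT)|u_n\rangle$ span a block that is invariant under both projectors, and different blocks are orthogonal \cite{jordan,bft}. Each block carries an ordinary Grover rotation by $2\arcsin c_n$. Hence after $q$ applications of $-GO$, a state $\sigma$ in the source space is found in the target space with probability
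\begin{align}
p_q=\Tr\big[\sigma\sin^2\big((2q+1)\arcsin\sqrt X\big)\big].
\label{jordan}
\end{align}
We describe the spectrum by its mean and relative variance,
\begin{align}
\lambda=\frac{\Tr X}{N},\qquad v=\frac{\Tr X^2}{N\lambda^2}-1,
\end{align}
and assume $0<\lambda<1$. Since $\Tr X^2\le(\Tr X)^2$, we have $0\le v\le N-1$. By the Hadamard case we mean sources $|\psi_n\rangle={\cal H}|n\rangle$ with $n\in{\cal S}$, where $\cal H$ is the Hadamard transform, and computational basis targets $|x\rangle$ with $x\in{\cal T}$. There $\langle x|\PS|x\rangle=N/D$, so
\begin{align}
\lambda=M/D\quad\text{for every }{\cal S}\text{ and }{\cal T}.
\label{sumrule}
\end{align}

The root mean square of the $c_n$ thus always has the standard Grover value. Their mean can be much smaller. For example, let $G$ act trivially on the first $\log_2N$ qubits and as the usual Grover operator on the rest, and let all $M\le D/N$ targets agree on those first qubits. This is a Hadamard case with one nonzero coupling,
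\begin{align}
c_1^2=\frac{MN}{D},\qquad c_{\rm av}=\sqrt{\frac{M}{ND}},\qquad v=N-1 .
\label{example}
\end{align}
For $N=M$ the time $1/c_{\rm av}$ is $\sqrt D$, which corresponds to $\alpha=0$. A single register is stuck with the block it starts in. Our aim is to average the squared couplings before the oscillation takes place.

Take $K$ registers, all prepared in the source space, and an index register in the state
\begin{align}
|a\rangle=\sqrt{1-\xi}\,|0\rangle+\sqrt{\xi/K}\sum_{i=1}^K|i\rangle .
\end{align}
The index selects the register on which the Oracle acts, much as one selects a subroutine in a composed search \cite{hmw}. The value $0$ selects none, and is the usual device for making the number of iterations an integer \cite{bhmt}. We take $\xi=1$ unless stated otherwise. Define the collective projectors
\begin{align}
\tilde P_{\cal S}=|a\rangle\langle a|\otimes\PS^{\otimes K},\qquad
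\tilde P_{\cal T}=\sum_{i=1}^K|i\rangle\langle i|\otimes\PT^{(i)},
\end{align}
where the superscript labels the register. Let $\tilde G$ and $\tilde O$ be the corresponding reflections. The algorithm iterates $-\tilde G\tilde O$, measures the index, and outputs the selected register.

The operator $\tilde O$ costs one call to $O$, between swaps controlled by the index. The operator $\tilde G$ appears to involve all $K$ registers, but two calls to $G$ suffice. Let $\cal V$ be the space in which every register other than the selected one is in the source space. It contains the initial state and is invariant under both collective projectors. On $\cal V$,
\begin{align}
\Pi\equiv|0\rangle\langle0|\otimes I+\sum_{i=1}^K|i\rangle\langle i|\otimes\PS^{(i)}=I\otimes\PS^{\otimes K}.
\label{flag}
\end{align}
One controlled call to $G$, between Hadamard gates on a flag qubit, flips the flag when $\Pi=1$. Conditioned on the flag we apply $I-2|a\rangle\langle a|$ to the index. On this branch all registers are in the source space by (\ref{flag}), so changing the index leaves $\Pi=1$. A second call to $G$ therefore resets the flag, and the net effect on $\cal V$ is exactly $\tilde G$.

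The collective projectors satisfy
\begin{align}
\tilde P_{\cal S}\tilde P_{\cal T}\tilde P_{\cal S}=|a\rangle\langle a|\otimes\xi\bar X,\qquad
\bar X=\frac1K\sum_{i=1}^KX^{(i)},
\end{align}
where $\bar X$ acts on $K$ copies of the source space. Applying (\ref{jordan}) to them gives, for any state $\sigma$ of the source registers,
\begin{align}
p_q=\Tr\Big[\sigma\sin^2\Big((2q+1)\arcsin\sqrt{\xi\bar X}\Big)\Big].
\label{master}
\end{align}
The squared couplings have been replaced by their average over the registers.

Now take $K=N$ and prepare the Slater determinant of the source states, numbered $1,\dots,N$,
\begin{align}
|\Omega\rangle=\frac1{\sqrt{N!}}\sum_\tau{\rm sgn}(\tau)\,|\psi_{\tau(1)}\rangle\cdots|\psi_{\tau(N)}\rangle .
\end{align}
The totally antisymmetric space is one-dimensional, a fact also used to study unknown unitaries \cite{hb}. Up to a phase, $|\Omega\rangle$ is therefore also the determinant of the unknown vectors $|u_n\rangle$. It follows that $\bar X|\Omega\rangle=\lambda|\Omega\rangle$, and
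\begin{align}
p_q=\sin^2\big((2q+1)\arcsin\sqrt\lambda\big)
\label{exact}
\end{align}
for every pair of subspaces. In continuous time, the Hamiltonian $\tilde P_{\cal S}+\tilde P_{\cal T}$ likewise reduces to the two-level problem of Ref.~\cite{fg}, and the transfer is complete at $t=\pi/(2\sqrt\lambda)$. The gate version succeeds with certainty if we choose
\begin{align}
q_*=\Big\lceil\frac{\pi}{4\arcsin\sqrt\lambda}-\frac12\Big\rceil,\qquad
\xi\lambda=\sin^2\frac{\pi}{4q_*+2}.
\label{qstar}
\end{align}
By (\ref{sumrule}), in the Hadamard case (\ref{exact}) is the success probability of the standard algorithm, and $q_*\approx\frac\pi4\sqrt{D/M}$. No quantum algorithm finds a target with certainty in fewer than $q_*$ calls (see Supplementary Information). In this case $|\Omega\rangle$ is obtained without the Oracle, by antisymmetrizing the labels \cite{berry} and applying $\cal H$ to each register.

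An entangled input is needed only to make the error vanish. Suppose that each of $K$ registers holds an independently and uniformly chosen source state, so that $\sigma=(\PS/N)^{\otimes K}$. Then $z=\bar X/\lambda$ has mean $1$ and variance $v/K$. Keep the parameters (\ref{qstar}) and put $m=2q_*+1$. An eigenvector of $\bar X$ fails with probability $\cos^2m\theta$, where $\sin^2\theta=z\sin^2(\pi/2m)$. The ratio $\cos m\theta/\cos\theta$ is a polynomial in $\sin^2\theta$, and factoring it at its zeros gives
\begin{align}
\cos m\theta=\cos\theta\prod_{j=1}^{q_*}\bigg(1-\frac{z\sin^2(\pi/2m)}{\sin^2((2j-1)\pi/2m)}\bigg).
\end{align}
The factor with $j=1$ is $1-z$, and for $z\le2$ the others lie in $[-1,1]$. Thus $|\cos m\theta|\le|1-z|$, which holds trivially for $z>2$ as well. Averaging its square yields
\begin{align}
1-p_{q_*}\le v/K .
\label{failure}
\end{align}
Hence $v/\varepsilon$ unentangled source states give error at most $\varepsilon$ with the standard number of Oracle calls.

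For the random Hadamard sources of Ref.~\cite{bft} the variance can be computed. Fix any $\cal T$ and choose $\cal S$ uniformly among sets of size $N$. For $x\ne x'$, the number $D\langle x|\PS|x'\rangle$ is a sum of $N$ signs drawn without replacement from a balanced list of length $D$. Its mean square is $N(D-N)/(D-1)$. Inserting this in $\Tr X^2=\sum_{x,x'\in\cal T}|\langle x|\PS|x'\rangle|^2$ gives
\begin{align}
\E v&=\frac NM+\frac{M-1}{M}\,\frac{D-N}{D-1}-1\nonumber\\
&=\frac{(N-1)(D-M)}{M(D-1)}<\frac NM .
\label{variance}
\end{align}
For $N=M$, the average error in (\ref{failure}) is thus below $1/K$ at any problem size. Equation (\ref{variance}) also settles the exponent $\alpha$. H\"older's inequality, applied to the joint average over $n$ and $\cal S$, gives $\lambda\le(\E c_{\rm av})^{2/3}[\lambda^2(1+\E v)]^{1/3}$. Together with $c_{\rm av}\le\sqrt\lambda$, this shows that for $N\le M$
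\begin{align}
\sqrt{M/2D}\le\E c_{\rm av}\le\sqrt{M/D}.
\end{align}
The exponent fitted in Ref.~\cite{bft} is therefore exactly $\alpha=1$.

How long does the search take when $K$ is smaller than $v$? Here we stop early and restart on failure. For $m=2q+1$ one has $\sin^2m\theta\ge m^2\sin^2\theta-\frac13m^4\sin^4\theta$ (see Supplementary Information). With independent inputs and $\kappa=1+v/K$, Eq.~(\ref{master}) then gives
\begin{align}
p_q\ge m^2\lambda\,(1-m^2\lambda\kappa/3).
\label{early}
\end{align}
Let $m$ be the largest odd integer not exceeding $L=\sqrt{3/(2\lambda\kappa)}$. It exists because $\bar X\le I$ implies $\lambda\kappa\le1$, and it satisfies $m>L/3$. A run costs at most $m$ Oracle calls, including one to check the output, and succeeds with probability at least $m^2\lambda/2$. The expected total is at most $2/(m\lambda)<5\sqrt{\kappa/\lambda}$. By Markov's inequality, success probability $2/3$ is reached within
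\begin{align}
15\sqrt{\frac{1+v/K}{\lambda}}
\label{upper}
\end{align}
calls. Any known upper bound on $v$ can be used in place of $v$. If that makes $L<1$, taking $m=1$ gives the same result.

To see that the dependence on $K$ is necessary, we define a class of algorithms. Call a state of $j$ source registers \emph{invariant} if it is unchanged by $V^{\otimes j}$ for every unitary $V$ on the source space. Both of our inputs are invariant. A \emph{$K$-register algorithm}, with $K\le N$, has an ancilla system of any size, on which it may perform any operation or measurement. It acts on the registers through controlled permutations and controlled calls to $G$ and $O$. The registers start in an invariant state, and at any time some of them may be discarded and refilled with a fresh, independent invariant state. Controlled evolution under $\PS+\PT$ for a time $t$ is also allowed, and counts as $t/2$ Oracle calls. With a random source state as input, phase estimation \cite{bft} and singular vector transformation \cite{gslw} are $1$-register algorithms.

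Let $J$ be a uniformly random $K$-element subset of $\{1,\dots,N\}$, and put
\begin{align}
y_J=\frac1K\sum_{n\in J}c_n^2,\qquad\gamma_K=\E_J\sqrt{y_J}.
\end{align}
In the Supplementary Information we prove that every $K$-register algorithm with $Q$ Oracle calls succeeds with probability
\begin{align}
p\le\lambda+2Q\gamma_K .
\label{rate}
\end{align}
We also show that this rate can be attained up to a logarithm. If $\lambda\le1/3$ and $T_K$ is the least cost of success probability $2/3$ in this class, then for every pair of subspaces
\begin{align}
\frac1{6\gamma_K}\le T_K\le\frac{36(1+\ln N)}{\gamma_K}.
\label{general}
\end{align}
The extreme cases are $\gamma_1=c_{\rm av}$ and $\gamma_N=\sqrt\lambda$. The estimate $1/c_{\rm av}$ of Ref.~\cite{bft} is thus a true lower bound for one register, and additional registers carry the rate from the mean of the couplings to their root mean square.

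For random Hadamard sources the logarithm is absent. If $r\le M$ couplings are nonzero, then $y_J>0$ with probability at most $Kr/N$. The Cauchy--Schwarz inequality gives $\gamma_K\le\sqrt{\lambda\min(1,Kr/N)}$. In the other direction, (\ref{variance}) shows that for each $\cal T$ at least $90\%$ of the source sets have $v\le10N/M$. For these sets, and $M\le D/3$, Eqs.~(\ref{upper}) and (\ref{general}) give
\begin{align}
T_K=\Theta\bigg(\sqrt{\frac DM\Big(1+\frac{N}{KM}\Big)}\bigg),
\label{tradeoff}
\end{align}
with absolute constants. The lower bound holds for all source sets. For instance, with $M=1$ and $N=\sqrt D$ one register needs of order $D^{3/4}$ calls, whereas (\ref{exact}) needs about $\frac\pi4\sqrt D$. In the example (\ref{example}) we have $r=1$, and the same argument gives $T_K=\Theta(\sqrt{DN/MK})$. By (\ref{upper}), no Hadamard instance has a cost of larger order.

The independence of the refills matters for $K\ge2$. If one pure Hadamard source state can be reproduced at will, then copies can be consumed one at a time \cite{lmr,kimmel}. Combining this with (\ref{early}) gives $O(\sqrt{D/M})$ calls for every $\cal S$ and $\cal T$, using two registers and $O(N)$ copies in total. With only one register, reproducibility does not remove the bound $1/c_{\rm av}$, on average over the source states. Both statements are proved in the Supplementary Information.

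Finally, we drop all restrictions on the operations and count the total number $K\le N$ of source states supplied. Let $\sigma$ be maximally mixed on the antisymmetric states of $K$ source registers. It is the uniform mixture of the determinants of $\{|u_n\rangle:n\in J\}$, on which $\bar X=y_J$. With $\theta_J=\arcsin\sqrt{y_J}$, our algorithm therefore achieves
\begin{align}
p_Q=\E_J\sin^2\big((2Q+1)\theta_J\big).
\label{achieved}
\end{align}
Compare this with an arbitrary quantum algorithm that treats $G$ and $O$ as black boxes. To make that precise, embed the two subspaces in dimension $d$ and rotate both by the same unknown Haar random unitary. The algorithm knows the $c_n$ and receives any invariant state of $K$ source registers, for example $K$ identical copies of a random source vector. If it makes $Q$ calls to $O$ and $Q'$ calls to $G$, we prove in the Supplementary Information that
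\begin{align}
p\le\E_J\sin^2\min\Big\{\frac\pi2,(2Q+1)\theta_J\Big\}+\delta,
\label{blackbox}
\end{align}
where
\begin{align}
\delta=(2Q+1)\arcsin\sqrt{\frac{M}{d-K}}+2Q'\arcsin\sqrt{\frac Nd}
\end{align}
vanishes as $d\to\infty$. Equation (\ref{achieved}) does not depend on $d$. It is thus exactly optimal in this limit, for every spectrum and every $K$, as long as no angle $(2Q+1)\theta_J$ exceeds $\pi/2$. For any $Q$, stopping after a uniformly random number of iterations in $\{0,\dots,Q\}$ attains at least a quarter of the optimum, with no knowledge of the spectrum.

In summary, a Grover operator that inverts many states can search with exactly the same number of Oracle calls as one that inverts a single state. Addressing several source registers in superposition averages the squared couplings, and the Slater determinant makes this average sharp. For fewer registers, Eq.~(\ref{blackbox}) gives the optimal black-box success probability and Eq.~(\ref{tradeoff}) gives the tradeoff between time and space. The price is memory and $O(K\log D)$ elementary gates per iteration, so we claim no saving in gates where a single-state inversion is cheap. It remains open to determine $T_K$ within a constant factor for every spectrum, and to extend (\ref{rate}) to algorithms limited only in their number of qubits.

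\section*{Supplementary Information}

\subsection{Two trigonometric estimates}

Using $|\sin k\theta|\le|k\sin\theta|$ for integer $k$, we have
\begin{align}
\frac{\sin^2m\theta}{\sin^2\theta}
&=\sum_{j,k=1}^m\big[1-2\sin^2((j-k)\theta)\big]\nonumber\\
&\ge m^2-\frac{m^2(m^2-1)}{3}\sin^2\theta ,
\end{align}
which is the inequality used in (\ref{early}).

For random stopping, let $0<\theta<\pi/2$ and $\ell=Q+1$. The mean success probability is \cite{bbht}
\begin{align}
A=\frac1\ell\sum_{q=0}^{Q}\sin^2((2q+1)\theta)=\frac12-\frac{\sin4\ell\theta}{4\ell\sin2\theta}.
\end{align}
We claim that
\begin{align}
A\ge\tfrac14\sin^2\min\{\pi/2,(2Q+1)\theta\}.
\label{stop}
\end{align}
If $\ell\sin2\theta\ge1$, then $A\ge1/4$. Otherwise the bound $\sin x\ge2x/\pi$ on $[0,\pi/2]$ shows that either $4\ell(\pi/2-\theta)<\pi$ or $4\ell\theta<\pi$. In the first case $\sin4\ell\theta\le0$, so $A\ge1/2$. In the second case $(2Q+1)\theta<\pi/2$, and concavity gives
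\[
\sin((2q+1)\theta)\ge\frac{2q+1}{2Q+1}\sin((2Q+1)\theta).
\]
The mean square of the prefactor is $(2Q+3)/(6Q+3)>1/3$. This proves (\ref{stop}), which is immediate at $\theta=0$ and $\theta=\pi/2$.

\subsection{Structure of invariant states}

Let $\rho$ be an invariant state of $K\le N$ source registers, possibly together with an ancilla. For a permutation $\tau$ of $\{1,\dots,N\}$, let $W_\tau$ apply $|u_n\rangle\mapsto|u_{\tau(n)}\rangle$ to every register. We show that
\begin{align}
\rho=\E_\tau\,W_\tau\rho'W_\tau^\dagger,
\label{decomp}
\end{align}
where $\tau$ is uniform and every register of $\rho'$ lies in the span of $|u_1\rangle,\dots,|u_K\rangle$.

Invariance under $|u_n\rangle\mapsto e^{i\varphi_n}|u_n\rangle$ removes all matrix elements between strings $|u_{n_1}\rangle\cdots|u_{n_K}\rangle$ with different sets of labels. Thus $\rho=\sum_B\rho_B$, where $\rho_B\ge0$ is supported on strings with label set $B$, and $|B|\le K$. Choose a permutation $\tau_B$ that maps $B$ into $\{1,\dots,K\}$, and put $\rho'=\sum_BW_{\tau_B}\rho_BW_{\tau_B}^\dagger$. Then $\rho'$ and $\rho$ have the same average over permutations. For $\rho$ this average is $\rho$ itself, which proves (\ref{decomp}).

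\subsection{Algorithms with $K$ registers}

We prove (\ref{rate}) by a hybrid argument \cite{bbbv} in trace distance. Since permutations are available, we may assume that the Oracle acts on register 1. Consider the reference run in which all Oracle calls are deleted. Its registers never leave the source space, so a controlled $G$ acts only on the ancilla. Every step, including a refill conditioned on a measurement, preserves invariance. The output register of this run is therefore in the state $\PS/N$, and succeeds with probability $\lambda$.

Let $\rho$ be the reference state just before a deleted call $I-2R$, where $R\le\PT^{(1)}$ is a projector. By (\ref{decomp}), $\rho$ is a mixture of pure states $W_\tau|\phi\rangle$, where $\tau$ is uniform and independent of $\phi$, and $|\phi\rangle$ involves only the first $K$ labels. The call moves such a state by a trace distance $2b\sqrt{1-b^2}\le2b$, where
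\begin{align}
b^2=\|RW_\tau|\phi\rangle\|^2\le\sum_{j=1}^Kw_j\,c_{\tau(j)}^2 .
\end{align}
Here $w_j$ is the probability that register 1 of $|\phi\rangle$ has label $j$. Given the set $J=\{\tau(1),\dots,\tau(K)\}$, each $\tau(j)$ is uniform in $J$, so the right-hand side has mean $y_J$. Jensen's inequality gives $\E b\le\gamma_K$. By convexity of the trace distance, the call moves $\rho$ by at most $2\gamma_K$.

Now restore the calls one at a time, from the last to the first. Each restored call acts on a reference state, and the later operations cannot increase trace distance. The final state therefore changes by at most $2Q\gamma_K$, which proves (\ref{rate}). A partial phase $e^{-i\varphi R}$ moves a pure state by at most $|\varphi|b$, and a controlled $e^{-i\varphi\PS}$ acts only on the ancilla in the reference run. The Trotter limit then covers Hamiltonian evolution with $Q=t/2$.

For the upper bound in (\ref{general}), choose $s\in(0,1]$ to maximize $w=s\Pr(\sqrt{y_J}\ge s)$. Use the antisymmetric input and random stopping with $Q=\lceil\pi/4s\rceil$. A run and its check cost at most $3/s$ calls. By (\ref{stop}) the run succeeds with probability at least $w/4s$. The expected cost with restarts is at most $12/w$, so $T_K\le36/w$. The set $J$ contains the largest coupling $c_{\max}$ with probability $K/N$, which gives $w\ge(c_{\max}/\sqrt K)(K/N)\ge c_{\max}/N$. Therefore
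\begin{align}
\gamma_K\le\int_0^{c_{\max}}\min(1,w/x)\,dx\le w(1+\ln N),
\end{align}
and (\ref{general}) follows.

\subsection{Arbitrary algorithms}

We prove (\ref{blackbox}) by measuring progress in angles, an idea of Dohotaru and H{\o}yer \cite{dh}. For random unit vectors define
\[
\angle(\Psi,\Phi)=\arccos\E\,{\rm Re}\langle\Psi|\Phi\rangle .
\]
This is the spherical distance in the real Hilbert space of random vectors. It obeys the triangle inequality and is unchanged when the same random unitary acts on both vectors. For a random projector $R$, put $\beta_R(\Phi)=\arcsin\sqrt{\E\langle\Phi|R|\Phi\rangle}$. Then
\begin{align}
\angle(\Phi,(I-2R)\Phi)&=2\beta_R(\Phi),\label{angle1}\\
\beta_R(\Psi)&\le\beta_R(\Phi)+\angle(\Psi,\Phi).\label{angle2}
\end{align}
The first relation follows from the definitions. The second holds because $\beta_R$ is the angle to the subspace annihilated by $R$.

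Let $U$ be the Haar random unitary, and write $\PS$ and $\PT$ for the rotated projectors. By (\ref{decomp}) we may take the input to be $\rho'$ with each $|u_j\rangle$ replaced by $|e_j\rangle=U|u_{\tau(j)}\rangle$, for $1\le j\le K$. Purify this state and defer all measurements. Since $U$ is Haar random, the vectors $e_1,\dots,e_K$ are independent of $\tau$. We condition on these vectors and on the set $J=\{\tau(1),\dots,\tau(K)\}$. This fixes the input and leaves the ordering of $J$ uniform.

Let $P_E=\sum_j|e_j\rangle\langle e_j|$. The conditional law of $U$ is invariant under left multiplication by unitaries that fix every $e_j$. The conditional means of $\PS$ and $\PT$ are therefore block diagonal with respect to $P_E$, and scalar on its complement. Using $\langle e_j|\PT|e_k\rangle=\delta_{jk}c_{\tau(j)}^2$ and taking traces, we obtain
\begin{align}
\E\PT&=y_JP_E+\frac{M-Ky_J}{d-K}(I-P_E),\label{meanT}\\
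\E(\PS-P_E)&=\frac{N-K}{d-K}(I-P_E).\label{meanS}
\end{align}

Compare the true state $\Psi$ with the state $\Phi$ of a reference run in which $O$ is replaced by $I$ and $G$ by $I-2P_E$. Under the conditioning, $\Phi$ is not random. By (\ref{angle1}), (\ref{meanT}), and the triangle inequality, an Oracle call increases $\angle(\Psi,\Phi)$ by at most $2\eta$, where
\[
\eta=\theta_J+\arcsin\sqrt{M/(d-K)} .
\]
Since $G=(I-2P_E)(I-2(\PS-P_E))$, Eq.~(\ref{meanS}) shows that a call to $G$ increases it by at most $2\arcsin\sqrt{N/d}$. A control only makes the projectors smaller. Applying (\ref{angle2}) to the target projector on the output register adds one more $\eta$. The conditional success probability thus satisfies
\[
\arcsin\sqrt p\le(2Q+1)\theta_J+\delta .
\]
The function $\sin^2\min\{\pi/2,x\}$ is nondecreasing and has slope at most one for $x\ge0$. Averaging over the conditioning gives (\ref{blackbox}).

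The same argument recovers the bound for ordinary search \cite{zalka,dh} for any $M$, with no embedding. Let $\cal T$ be a uniformly random set of $M$ basis states, so that $\E\PT=(M/D)I$, and delete only the Oracle calls. Any algorithm whose input and other gates are independent of $\cal T$ then has $\arcsin\sqrt p\le(2Q+1)\arcsin\sqrt{M/D}$. Equation (\ref{exact}) meets this bound, and $p=1$ forces $Q\ge q_*$.

\subsection{Identical source states}

Let $|\psi\rangle$ be a Hadamard source state. It has $\langle X\rangle=\lambda$ and $\langle X^2\rangle\le\|X\|\lambda\le\kappa\lambda^2$, where now $\kappa=\min(N,1/\lambda)$. Equation (\ref{early}) therefore holds for a single register with this $\kappa$. With $m$ chosen as in the main text, $B=(-GO)^{(m-1)/2}$ takes $|\psi\rangle$ to the target space with probability at least $m^2\lambda/2$, and $1/(6\kappa)<m^2\lambda\le3/2$.

We amplify $B$, as in the nested search of Ref.~\cite{grover02}. By (\ref{stop}), a random number of rounds up to $k=O(1/(m\sqrt\lambda))=O(\sqrt\kappa)$ succeeds with probability at least $1/4$. Each round uses $m$ Oracle calls and the reflection $e^{-i\pi|\psi\rangle\langle\psi|}$. Partial swaps with $O(t^2/\varepsilon)$ successive copies of a state $\varrho$ implement $e^{-i\varrho t}$ to diamond distance $\varepsilon$ (Ref.~\cite{lmr} and Theorem 1 of Ref.~\cite{kimmel}). Taking $\varepsilon=1/(8k)$ leaves success probability at least $1/8$. A constant number of repetitions then suffices, with $O(1/\sqrt\lambda)$ calls, $O(k^2)=O(N)$ copies, and two registers.

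With one register, the unitary that multiplies each block by its own phase commutes with every allowed step. Each loaded copy of $|\psi\rangle$ may therefore be dephased in the basis $|u_n\rangle$. In the reference run its label is independent of the ancilla and has distribution $|\langle u_n|\psi\rangle|^2$. The proof of (\ref{rate}) then gives $p\le\langle\psi|X|\psi\rangle+2Q\langle\psi|\sqrt X|\psi\rangle$. The mean of $\langle\psi_n|\sqrt X|\psi_n\rangle$ over the source states is $c_{\rm av}$. In the example (\ref{example}) it equals $c_{\rm av}$ for each of them.

\end{document}
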